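# Driven Tunneling: Sharp Limits on Asymptotic Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate how much coherence survives in the asymptotic state of a periodically driven particle with Ohmic damping. Numerical work on the driven double well has led to the rule that a singlet-doublet crossing purifies this state at temperatures below the splitting of the avoided crossing, and mixes it above. Within the same Floquet-Markov description, we prove bounds that hold for any potential and any periodic driving. For weak damping, the period-averaged quantum Fisher information of the position never exceeds its equilibrium limit $\hbar^2/mk_BT$. The ratio of the two largest occupations obeys a second sharp bound, which limits the purity. In a double well with $D$ doublets below the barrier, chaos-induced coherence therefore requires $k_BT\lesssim\hbar\omega_0/32D$. We prove that a small splitting is not a threshold, whatever its ratio to the damping, and obtain the threshold in closed form for a cascade of doublets. In the semiclassical limit of the quartic well, chaos-induced coherence vanishes at every temperature, including zero.

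## 1 Introduction

A driven quantum system in contact with a heat bath does not relax to equilibrium. Its asymptotic state carries a steady flow of probability, and no Boltzmann factor dictates its composition. One may therefore hope that driving can sustain superpositions which the bath alone would destroy.

Chaos-assisted tunneling [1] offers an example. Hänggi, Kohler and Dittrich [2], building on work with Utermann [3], studied a driven double well whose lowest tunnel doublet is crossed by a chaotic singlet. Away from the crossing, the asymptotic purity ${\rm tr}\,\rho^2$ is about $1/2$. At the crossing it can approach unity, an effect they called chaos-induced coherence. From numerical solutions and a rate argument they concluded that this happens for $k_BT\ll2b$, where $2b$ is the splitting of the avoided crossing, while for $k_BT\gg2b$ the purity drops. They also found that a three-state model fails to describe this.

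Hone, Ketzmerick and Kohn [4] later represented a narrow avoided crossing by one effective rate. They assumed that the bath cannot resolve the splitting, which leaves out the range $k_BT\lesssim2b$. Ketzmerick and Wustmann [5] solved rate models for crossings that involve regular states. Recent studies treat dissipative chaos-assisted tunneling in other systems [6]. To our knowledge, none of this work gives a general limit on the asymptotic coherence or derives its temperature scale.

We provide such limits. For weak Ohmic damping, any potential and any periodic driving, we prove

$$\overline{I}\le\frac{\hbar^2}{mk_BT},\qquad
{\rm tr}\,\rho^2\le\frac12+\frac12\tanh^2\frac{\hbar^2}{4mk_BT\sigma_x^2}.\tag{1}$$

Here $\overline I$ is the period-averaged quantum Fisher information of $x$, and $\sigma_x^2$ is the period-averaged variance of $x$ in the most populated Floquet state.

For Gibbs states, such bounds follow from the Thomas-Reiche-Kuhn sum rule and the Boltzmann factors; see [7] for thermal Fisher information. The sum rule is known to extend to Floquet states [8]. What is new is that the bounds survive without detailed balance. We obtain them by balancing probability currents across level sets of the occupations, a device borrowed from elliptic equations.

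Section 2 introduces the model, and Section 3 proves (1) together with a version for finite damping. Section 4 treats singlet-doublet crossings and Section 5 the semiclassical limit.

## 2 The model

We set $\hbar=k_B=1$ and consider $H(t)=p^2/2m+U(x,t)$ with period $2\pi/\Omega$. The working example is

$$U=-\tfrac14m\omega_0^2x^2+\frac{m^2\omega_0^4}{64E_B}x^4+Sx\cos\Omega t .\tag{2}$$

Its static minima lie at $\pm x_0$, with $x_0^2=8D/m\omega_0$ and $D=E_B/\omega_0$. The scaled driving amplitude is $F=S/m\omega_0^2x_0$. An overline denotes a period average and $\|\cdot\|$ the Hilbert-Schmidt norm.

### 2.1 Master equation

Let $\phi_i(t)$ be the periodic Floquet states and $Q={\rm diag}(\epsilon_i)$ the matrix of quasienergies. We expand

$$\langle\phi_i(t)|x|\phi_j(t)\rangle=\sum_n{\rm e}^{{\rm i}n\Omega t}X_{ij,n},\qquad X_{-n}=X_n^\dagger,$$

and define $\hat\omega_nY=[Q,Y]+n\Omega Y$. This superoperator multiplies $Y_{ij}$ by $\omega_{ij,n}=\epsilon_i-\epsilon_j+n\Omega$.

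For an Ohmic bath with damping constant $\gamma$, the master equation of [2,9] in moderate rotating-wave approximation reads

$$\dot\rho={\cal L}\rho=-{\rm i}[Q,\rho]+\gamma{\cal D}\rho,\qquad
{\cal D}\rho=m\sum_n\big([B_n\rho,X_n^\dagger]+{\rm H.c.}\big),\tag{3}$$

where $B_n=\nu(\hat\omega_n)X_n$ and

$$\nu(\omega)=\frac{\omega}{{\rm e}^{\omega/T}-1}=\frac{s(\omega)-\omega}{2},\qquad s(\omega)=\omega\coth\frac{\omega}{2T}.$$

At $T=0$ we take $s=|\omega|$. The function $s$ is even and convex, and

$$\max(|\omega|,2T)\le s\le|\omega|+2T,\qquad |s'|\le1,\qquad 0\le\partial_T\nu\le1.\tag{4}$$

The rate from $j$ to $i$ is $\gamma w_{ij}$, with

$$w_{ij}=2m\sum_n\nu(\omega_{ij,n})|X_{ij,n}|^2 .\tag{5}$$

We use (3) in a finite basis. In the full Hilbert space we use only its fully secular limit, the rate equation $\sum_j(w_{ij}P_j-w_{ji}P_i)=0$ for the occupations $P_i$. There we assume that the Floquet states are complete, smooth and rapidly decreasing in $x$.

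### 2.2 Sum rule

The matrices $\hat\omega_nX_n$ are the Fourier coefficients of $[H,x]$. Hence

$$f:=m\sum_n[X_n^\dagger,\hat\omega_nX_n]$$

is the period average of $m[x,[H,x]]$ in the Floquet basis. Since $\nu(-\omega)-\nu(\omega)=\omega$,

$$\sum_j(w_{ij}-w_{ji})=2m\sum_{j,n}\omega_{ji,n}|X_{ji,n}|^2=f_{ii}.\tag{6}$$

In the full Hilbert space $f=1$. The rates into a Floquet state then exceed the rates out of it by exactly $\gamma$. This is the quantum counterpart of phase-space contraction.

On a finite-difference grid, $m[x,[H,x]]$ is the Hermitian part of the shift operator, so $f\le1$. We assume $f\le1$ in Section 3. Sections 3.2 and 3.3 use only the diagonal elements $f_{ii}\le1$ in an eigenbasis of $Q$.

## 3 Asymptotic state

### 3.1 Weak damping

Call a Hermitian matrix *balanced* if it commutes with $Q$ and if, in a common eigenbasis, its eigenvalues $P_i$ satisfy

$$\sum_{P_i>\tau\ge P_j}(w_{ji}P_i-w_{ij}P_j)=0\quad\text{for all }\tau.\tag{7}$$

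In infinite dimension we require this for $\tau>0$. Every normalized solution of the rate equation is balanced, as one sees by summing over the finite set $\{i:P_i>\tau\}$. The notion also covers crossings that close as fast as the damping vanishes, or faster.

**Lemma.** In a fixed finite dimension, let $\gamma_k\to0$, $Q_k\to Q$ and $T_k\to T$. If Hermitian matrices $Y_k\to Y$ satisfy ${\cal L}_kY_k=o(\gamma_k)$, then $Y$ is balanced.

*Proof.* First, $[Q_k,Y_k]=O(\gamma_k)$, so $[Q,Y]=0$. For continuous $g$ we have ${\rm tr}\,g(Y_k)[Q_k,Y_k]=0$. Dividing by $\gamma_k$ and passing to the limit gives ${\rm tr}\,g(Y){\cal D}Y=0$. In a common eigenbasis of $Y$ and $Q$ this reads

$$\sum_{ij}g(P_i)(w_{ij}P_j-w_{ji}P_i)=0 .$$

Choose $g=1$ on the eigenvalues above $\tau$ and $g=0$ on the others. ∎

### 3.2 Spatial coherence

The quantum Fisher information

$$I(t)=2\sum_{P_i+P_j>0}\frac{(P_i-P_j)^2}{P_i+P_j}\,|\langle\phi_i(t)|x|\phi_j(t)\rangle|^2$$

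measures the spatial extent of coherent superpositions. For a pure state it is four times the variance of $x$.

**Result 1.** For $T>0$, every balanced density matrix satisfies $\overline I\le1/mT$.

*Proof.* Sum (6) over $\{i:P_i>\tau\}$, where the internal transitions cancel. Multiply by $\tau$ and add (7):

$$\sum_{P_i>\tau\ge P_j}\big[w_{ji}(P_i-\tau)+w_{ij}(\tau-P_j)\big]=\tau\sum_{P_i>\tau}f_{ii}.$$

All terms on the left are nonnegative. Integrating with ${\rm d}\tau/\tau$ over $\tau>0$ gives

$$2m\sum_{P_i>P_j}\sum_n|X_{ji,n}|^2\big[A_+\nu(\omega_{ji,n})+A_-\nu(-\omega_{ji,n})\big]=\sum_iP_if_{ii}\le1,\tag{8}$$

where

$$A_+=\int_{P_j}^{P_i}\frac{P_i-\tau}{\tau}\,{\rm d}\tau,\qquad A_-=\int_{P_j}^{P_i}\frac{\tau-P_j}{\tau}\,{\rm d}\tau .$$

If $P_j=0$, then $A_+=\infty$, and (8) forces $X_{ji,n}=0$. For $P_j>0$ we claim that, for all real $\omega$,

$$A_+\nu(\omega)+A_-\nu(-\omega)\ge2T\,\frac{(P_i-P_j)^2}{P_i+P_j}.\tag{9}$$

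Inserting (9) into (8) gives $mT\,\overline I\le1$, so it remains to prove (9).

Put $v=\frac12\ln(P_i/P_j)$ and $z=\omega/2T$. Direct integration gives

$$A_++A_-=2v(P_i-P_j),\qquad\lambda:=\frac{A_+-A_-}{A_++A_-}=\coth v-\frac1v\in(0,1).$$

The left side of (9) equals $T(A_++A_-)(z\coth z-\lambda z)$. We first show that $z\coth z-\lambda z\ge1-\lambda^2$.

- For $z\le0$ this follows from $z\coth z\ge1$.
- For $0<z\le2$, the function $(z\coth z-1)/z^2=2\sum_{k\ge1}(z^2+k^2\pi^2)^{-1}$ decreases and exceeds $1/4$ at $z=2$. Thus $z\coth z\ge1+z^2/4\ge1+\lambda z-\lambda^2$.
- For $z\ge2$, we have $z\coth z-\lambda z\ge2(1-\lambda)\ge1-\lambda^2$.

Next, $\coth v-\tanh v=2/\sinh2v\le1/v$ implies $\lambda\le\tanh v$. Therefore

$$1-\lambda^2\ge1-\lambda\tanh v=\frac{\tanh v}{v}.$$

Since $\tanh v=(P_i-P_j)/(P_i+P_j)$, this proves (9). ∎

The constant is optimal. A harmonic oscillator of frequency $\omega$ has $I=(2/m\omega)\tanh(\omega/2T)$, which approaches $1/mT$ for $T\gg\omega$.

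Thus no periodic driving sustains coherence beyond the scale of the thermal de Broglie wavelength. In particular, every tunnel doublet obeys

$$\frac{(P_+-P_-)^2}{P_++P_-}\le\frac{1}{4mT\,\overline{|x_{+-}|^2}}.$$

### 3.3 Purity

Order the occupations as $P_1\ge P_2\ge\dots$ and attach to $\phi_1$ the measure and the number

$$\mu=\sum_{j\ne1}\sum_n|X_{j1,n}|^2\,\delta_{\omega_{j1,n}},\qquad K=m\int s(\omega)\,{\rm d}\mu(\omega).$$

Let $\sigma_x^2$, $\sigma_p^2$ and $\sigma_U^2$ be the period-averaged variances of $x$, $p$ and $\partial_xU$ in $\phi_1$.

**Result 2.** For $T\ge0$, every balanced density matrix satisfies

$$\chi:=\frac{P_1-P_2}{P_1+P_2}\le\min\left\{\frac1{2K},\ \tanh\frac1{4mT\sigma_x^2}\right\},\qquad{\rm tr}\,\rho^2\le\frac{1+\chi^2}{2}.\tag{10}$$

In the full Hilbert space, moreover,

$$K\ge\frac{\sigma_p^3}{m\sigma_U}.\tag{11}$$

*Proof.* We have $\int{\rm d}\mu=\sigma_x^2$, and $\int\omega\,{\rm d}\mu=f_{11}/2m$ by (6). Consequently

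$$\sum_{j\ne1}w_{j1}=K-\tfrac12f_{11},\qquad\sum_{j\ne1}w_{1j}=K+\tfrac12f_{11}.$$

If $P_1>P_2$, Eq. (7) with $P_2<\tau<P_1$ gives $P_1(K-f_{11}/2)\le P_2(K+f_{11}/2)$. Equivalently,

$$2K\chi\le f_{11}.\tag{12}$$

This proves the first bound on $\chi$. The second is trivial unless $T$, $\sigma_x$ and $\chi$ are positive. In that case $K>0$ and $0<f_{11}\le1$, and Jensen's inequality gives

$$K\ge m\sigma_x^2\,s\Big(\frac{f_{11}}{2m\sigma_x^2}\Big)=\frac{f_{11}}2\coth\frac{f_{11}}{4mT\sigma_x^2}.$$

Together with (12), this is the second bound.

For the purity, put $d=P_1-P_2\le\chi$ and use $P_1\le(1+d)/2$:

$${\rm tr}\,\rho^2\le P_1^2+P_2(1-P_1)=P_1(1+d)-d\le\frac{1+d^2}{2}.\tag{13}$$

Finally, the Heisenberg equations and Parseval's identity give $\int\omega^2{\rm d}\mu=\sigma_p^2/m^2$ and $\int\omega^4{\rm d}\mu=\sigma_U^2/m^2$. Hölder's inequality,

$$\int\omega^2{\rm d}\mu\le\Big(\int|\omega|\,{\rm d}\mu\Big)^{2/3}\Big(\int\omega^4{\rm d}\mu\Big)^{1/3},$$

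combined with $s\ge|\omega|$, yields (11). ∎

The harmonic oscillator attains both bounds on $\chi$ at every temperature. For the double well, (10) becomes

$${\rm tr}\,\rho^2\le\frac12+\frac12\tanh^2\Big(\frac{\omega_0}{32DT}\,\frac{x_0^2}{\sigma_x^2}\Big).\tag{14}$$

A doublet state has $\sigma_x\approx x_0$. Chaos-induced coherence is therefore confined to $T\lesssim\omega_0/32D$, whatever the splitting and the number of crossings.

### 3.4 Finite damping

A similar bound holds for (3) itself, with no condition on the level spacings. Define the coherence length $\ell$ by

$$\ell^2\|\rho\|^2=\sum_n\|[X_n,\rho]\|^2=\overline{\|[x,\rho(t)]\|^2}.$$

Thus $\ell^2$ is the mean of $(x-x')^2$ with weight $|\rho(x,x';t)|^2$. Let $\xi=\|x\|$ and $\zeta^2=\overline{\|[H,x]\|^2}$. These constants depend on the finite basis, but not on any splitting.

**Result 3.** For $T>0$ and any $\gamma>0$, every nonzero Hermitian stationary solution of (3) satisfies

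$$\ell\le(2mT)^{-1/2}+4\gamma m\xi^2(\xi+\zeta/T).\tag{15}$$

If $\rho$ is a density matrix, then ${\rm tr}\,\rho^2\le\frac12+\ell^2/4\sigma_x^2$, where $\sigma_x$ refers to its leading eigenvector.

*Proof.* With $S_n=s(\hat\omega_n)X_n$, the dissipator can be written as

$${\cal D}\rho=\frac m2\sum_n\big[\,[S_n,\rho]-\{\hat\omega_nX_n,\rho\},\,X_n^\dagger\big].$$

In particular ${\cal D}1=f$. Stationarity implies ${\rm tr}\,\rho{\cal D}\rho=0$, which by cyclicity of the trace reads

$$m\sum_n{\rm tr}\,\big([X_n,\rho]^\dagger[S_n,\rho]\big)={\rm tr}\,\rho^2f\le\|\rho\|^2.\tag{16}$$

This extends the high-temperature purity balance of [10].

Write $[S_n,\rho]=s(\hat\omega_n)[X_n,\rho]+R_n$. Since $|s'|\le1$,

$$|R_{ij,n}|\le\sum_k\big(|X_{ik,n}|\,|[Q,\rho]_{kj}|+|[Q,\rho]_{ik}|\,|X_{kj,n}|\big).$$

Hence $\|R_n\|\le2\|X_n\|\,\|[Q,\rho]\|$.

By stationarity and $\nu\le T+|\omega|$,

$$\|[Q,\rho]\|=\gamma\|{\cal D}\rho\|\le\gamma\Lambda\|\rho\|,\qquad\Lambda=4m\xi(T\xi+\zeta).$$

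Using $s\ge2T$ and the Cauchy-Schwarz inequality in (16), we find $2mT\ell^2\le1+2m\gamma\Lambda\xi\ell$. This implies (15). The last assertion follows from (13) and $\ell^2\|\rho\|^2\ge2(P_1-P_2)^2\sigma_x^2$. ∎

## 4 Coherence near singlet-doublet crossings

### 4.1 The splitting is not a threshold

Following [2], we work in a fixed diabatic basis. It contains an even regular state $|+\rangle$, its odd partner $|r\rangle$ and an odd chaotic singlet $|c\rangle$. Their quasienergy matrix, up to a constant, is

$$\begin{pmatrix}0&0&0\\0&\Delta&b\\0&b&\Delta+\Delta_c\end{pmatrix}.$$

We keep any finite number of further levels and write $Q=Q_0+V$. In $Q_0$ all small splittings are set to zero. The matrix $V$, with $\delta=\|V\|$, contains the block above and possibly other crossings. Both matrices commute with each other and with the generalized parity $\Pi$.

The $X_n$ are held fixed. They obey $\Pi X_n\Pi=(-1)^{n+1}X_n$ and $\sum_n(1+|n|)\|X_n\|^2<\infty$. Equation (3) then preserves *even* matrices, those commuting with $\Pi$.

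We assume one connectivity condition:

> **(C)** In every common eigenbasis of $Q_0$ and $\Pi$, there is a state that can be reached from all others through nonzero rates (5), evaluated with $Q_0$ at $T=0$.

Let ${\cal P}$ project onto the matrices commuting with $Q_0$, and let ${\cal D}_0$ be the dissipator for $Q_0$. On the range of ${\cal P}$ we define

$${\cal L}_*=-{\rm i}[V,\cdot\,]+\gamma{\cal P}{\cal D}_0 .$$

This is a partially secular Lindblad generator of the familiar kind [11]. Its jump operators are the parts of $X_n$ of definite frequency $\omega$, multiplied by $\sqrt{2m\gamma\nu(\omega)}$.

**Result 4.** Assume (C) and fix $T_0$. For sufficiently small $\delta+\gamma$ and $0\le T\le T_0$, the generators ${\cal L}$ and ${\cal L}_*$ have unique even Hermitian stationary solutions $\rho$ and $\rho_*$ of unit trace. They satisfy

$$\|\rho(T)-\rho(T')\|\le C|T-T'|,\qquad\|\rho-\rho_*\|\le C(\delta+\gamma).\tag{17}$$

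The constant $C$ is independent of $V$, $\gamma$ and the temperatures $T,T'\le T_0$.

*Proof.* We first show that, for some $c_0>0$ and all even traceless Hermitian $Y$,

$$\|{\cal L}Y\|\ge c_0\gamma\|Y\|.\tag{18}$$

Otherwise there is a sequence with $\delta_k+\gamma_k\to0$, $\|Y_k\|=1$ and ${\cal L}_kY_k=o(\gamma_k)$. Pass to a subsequence along which $T_k$ and $Y_k$ converge. By the Lemma, the limit $Y$ and its negative are balanced for $Q_0$.

Choose a common eigenbasis of $Y$, $Q_0$ and $\Pi$. At $\tau=0$ all terms of (7) are nonnegative, so each vanishes. No transition therefore leaves the set of states with positive eigenvalue. The same holds for the negative eigenvalues. Both sets are nonempty, since $Y\neq0$ is traceless. The rates increase with $T$, so this contradicts (C).

The same argument proves (18) for ${\cal L}_*$, because $g(Y_k)$ commutes with $Q_0$ whenever $Y_k$ does.

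By (18), both generators are bijective on their spaces of even traceless Hermitian matrices. Subtracting the normalized identity and using ${\cal D}1=f$ gives existence, uniqueness and a uniform bound on $\|\rho\|$.

Now apply (18) to

$${\cal L}_T\big(\rho(T)-\rho(T')\big)=-\gamma({\cal D}_T-{\cal D}_{T'})\rho(T').$$

By (4), the right side is $O(\gamma|T-T'|)$. This proves the first estimate.

For small $\delta$, the map $[Q,\cdot\,]$ is bounded below on the range of $1-{\cal P}$, so $(1-{\cal P})\rho=O(\gamma)$. Also ${\cal D}-{\cal D}_0=O(\delta)$, by (4). Applying ${\cal P}$ to ${\cal L}\rho=0$ gives ${\cal L}_*{\cal P}\rho=O(\gamma(\delta+\gamma))$. Inequality (18) for ${\cal L}_*$ then yields the second estimate. ∎

For any fixed factor $N$, the state changes only by $O(Nb)$ between $T=0$ and $T=2Nb$. At a narrow crossing, the purity therefore cannot fall from near unity to a small value as $T$ passes $2b$. This holds for every ratio $b/\gamma$.

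### 4.2 A solvable cascade

To locate the threshold, consider doublets $|k,\pm\rangle$, $k=0,\dots,L$, with $L\ge2$. They have distinct quasienergies, and $|0,+\rangle=|+\rangle$, $|0,-\rangle=|r\rangle$. The only nonzero matrix elements of $x$, apart from their conjugates, are the following.

- Within each doublet, $\langle k,+|x|k,-\rangle=\bar x+2x_2\cos2\Omega t$, with real $\bar x,x_2\ne0$. Here $\bar x$ is the mean displacement in one well and $x_2$ the second harmonic of the motion.
- One odd harmonic takes $|k,\pm\rangle$ to $|k-1,\pm\rangle$ at the zero-temperature rate $k\gamma$.
- One even and one odd harmonic take $|c\rangle$ to $|L,+\rangle$ and $|L,-\rangle$, each at the zero-temperature rate $(L+1)\gamma$.

These downward rates are the ones that make $f_{ii}=1$ for all doublet states. Condition (C) holds. The model is an idealization of the ladder in each well, in the spirit of the rate models of [4,5].

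Let $\omega_1$ be the smallest nonzero transition frequency. We omit the thermal occupation of bath modes at these frequencies. By (18), this changes the state by $O({\rm e}^{-\omega_1/T})$.

The partners of a doublet exchange population at the rate $\gamma\theta$, where

$$\theta=\theta_0+2m\bar x^2T,\qquad\theta_0=4m\Omega x_2^2.$$

The only even coherence retained by ${\cal P}$ is $\rho_{rc}$, which obeys

$$\dot\rho_{rc}=({\rm i}\Delta_c-\Gamma)\rho_{rc}+{\rm i}b(\rho_{rr}-\rho_{cc}),\qquad\Gamma=\gamma(L+1+\theta/2).$$

The stationary current from $r$ to $c$ is therefore

$$2b\,{\rm Im}\,\rho_{rc}=\frac{2b^2\Gamma}{\Gamma^2+\Delta_c^2}(\rho_{rr}-\rho_{cc}),$$

with the effective rate of [4].

Put $y=1/\theta$ and $u=\gamma(\Gamma^2+\Delta_c^2)/b^2\Gamma$. Before normalization, the stationary solution is

$$\rho_{k\pm,k\pm}=\frac1k\ \ (k\ge1),\qquad\rho_{cc}=\frac1{L+1},\qquad\rho_{rr}=a:=\frac1{L+1}+u,$$

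$$\rho_{++}=a+y,\qquad|\rho_{rc}|^2=\frac{u\gamma}{\Gamma}.$$

To check this, note that a current $\gamma$ descends each ladder, a current $\gamma$ flows from $+$ to $r$, and a current $2\gamma$ flows from $r$ to $c$. With $h_j=2\sum_{k=1}^Lk^{-j}+(L+1)^{-j}$, we obtain

$${\rm tr}\,\rho^2=\frac{(a+y)^2+a^2+2u\gamma/\Gamma+h_2}{(2a+y+h_1)^2}+O\big(\delta+\gamma+{\rm e}^{-\omega_1/T}\big).\tag{19}$$

This gives the purity through the whole crossing, for any ratio $b/\gamma$. We now discuss its leading term.

**Threshold.** Far from the crossing, $u\to\infty$ and the purity tends to $1/2$. At its center, for $\gamma\ll b$, we have $u\to0$. The purity then exceeds $1/2$ exactly when

$$y>y_*=h_1+\sqrt{2h_1^2+4h_1/(L+1)-2h_2}.$$

For $\theta_0y_*<1$, the threshold temperature is thus

$$T_*=\frac{1/y_*-\theta_0}{2m\bar x^2}.\tag{20}$$

It does not contain $b$. For $\bar x=x_0$, $L+1=D$ and negligible $\theta_0$, it behaves as

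$$T_*\simeq\frac{\omega_0}{32(1+\sqrt2)\,D\ln D}$$

at large $D$. This is within a logarithm of the general limit (14). For $D=4$, the value used in [2], Eq. (20) gives $T_*\approx1.7\times10^{-3}\omega_0$. If $2b$ happens to be of this size, data from one crossing cannot distinguish the two scales.

**Both parts of the splitting rule can fail.** For $\theta\to0$ the central purity approaches unity, even when $T\gg2b$. For $\theta_0\to\infty$ it approaches a value asymptotic to $\pi^2/(12\ln^2L)$ at large $L$, even at $T=0$.

**Sharpness.** The state $|+\rangle$ has $K=\theta+\frac12$, so (10) states that $P_1/P_2\le1+y$. Choose the detuning such that $a=1$, and let $y>1/(L+1)$. Then $P_1=1+y$, while $P_2$ is the larger eigenvalue of the $(r,c)$ block. It satisfies

$$P_2\le1+\frac{|\rho_{rc}|^2}{u}\le1+\frac1{L+1}.$$

Singlet-doublet crossings thus attain the bound as $L\to\infty$.

**The three-state model.** Deleting the excited doublets sets $f_{++}=0$ in the limit $\delta\to0$. By (12), the state $|+\rangle$ can then no longer dominate. The three-state model fails because it discards the transitions that carry the sum rule.

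## 5 The semiclassical limit

We return to the untruncated well (2). The limit (14) says nothing at $T=0$, but (11) does.

**Result 5.** Fix $F\ne0$, $\Omega/\omega_0$ and $\kappa,M>0$. There are constants $C,D_0$ with the following property. For $D\ge D_0$ and any $T\ge0$, let $\rho$ be a balanced density matrix whose most populated Floquet state obeys $\sigma_x\ge\kappa x_0$ and $\overline{\langle x^6\rangle}\le Mx_0^6$. Then

$${\rm tr}\,\rho^2\le\frac12+\frac C{D^2}.\tag{21}$$

The two conditions say that the state is extended on the classical scale and stays in the classical range of positions. They describe doublet states, chaotic singlets and their hybrids alike.

*Proof.* Measure $x$, $p$ and $t$ in units of $x_0$, $m\omega_0x_0$ and $1/\omega_0$. Then $[x,p]={\rm i}/8D$, and

$$\dot x=p,\qquad\dot p=\tfrac12(x-x^3)-F\cos\Omega t.\tag{22}$$

Inequality (11) becomes $K\ge8D\sigma_p^3/\sigma_U$. The sixth moment bounds $\sigma_U$. In view of (10), it suffices to show that $\sigma_p$ stays away from zero.

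Suppose instead that $\sigma_p\to0$ along a sequence with $D\to\infty$. The virial identity $\overline{\langle p^2\rangle}=\overline{\langle x\,\partial_xU\rangle}$ bounds the average energy. The energy of the static well changes at the rate $-F\langle p\rangle\cos\Omega t$. Hence $\langle p^2\rangle$ and $\langle x^4\rangle$ are bounded uniformly in $t$ and $D$.

We use the standard propagation of Wigner measures [12]. Along a subsequence, the Wigner functions converge weakly at each $t$ to probability measures $W_t$, and $W_t$ is the image of $W_0$ under the classical flow (22). The moment bounds exclude loss of mass and give convergence of the marginals. The polynomial growth of $U$ causes no difficulty, since the Moyal and Poisson brackets of $H$ with a compactly supported test function differ by a compactly supported term of order $D^{-2}$.

Draw two independent trajectories $(x,p)$ and $(x',p')$ from $W_0$. Lower semicontinuity of the variance and Fatou's lemma give

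$$\tfrac12\,{\mathbb E}\,\overline{(p-p')^2}\le\liminf\sigma_p^2=0.$$

Almost surely, then, $p(t)=p'(t)$ throughout the period, and $d=x-x'$ is constant. Equality of the two forces gives

$$d\,(3x^2-3xd+d^2-1)=0.$$

If $d\ne0$, the continuous function $x(t)$ takes at most two values, so it is constant. This contradicts (22) for $F\ne0$.

Hence $d=0$ almost surely, and each $W_t$ is a point mass. The bound on $\langle x^4\rangle$ now implies $\sigma_x\to0$, contrary to $\sigma_x\ge\kappa$. ∎

The mechanism is that two distinct trajectories of the driven quartic well cannot keep a constant distance. Their relative motion radiates into the bath, which thereby distinguishes them even at zero temperature. In the cascade of Section 4.2, this effect is the term $\theta_0$.

## 6 Conclusion

Ohmic damping fixes the excess of incoming over outgoing rates for every Floquet state. This constraint carries two equilibrium limits on coherence over to arbitrary periodic driving, with the same sharp constants. The limits hold for any spectrum, so they also cover four-state crossings and potentials with many wells.

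For the double well, the results replace the splitting criterion of [2]. Chaos-induced coherence is limited by the temperature scale $\hbar\omega_0/Dk_B$, and a small splitting marks no crossover. At fixed classical parameters, the excess of the purity over $1/2$ vanishes at least as $D^{-2}$, at all temperatures.

All statements concern the Floquet-Markov equation and rely on the Ohmic form of the bath. Structured baths, which allow Floquet-state cooling [13], are not covered. The formulas (19) and (20) are derived for the idealized cascade, whereas Results 1, 2 and 5 apply to the quartic well itself. Whether (1) persists for the exact system-bath dynamics at strong coupling remains open.
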